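\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[Lagrangian phase transition for Burgers equation]
{Optimal paths and sharpness of the Lagrangian phase transition for Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Burgers equation, Quasi-potential, Optimal paths, Lagrangian phase transition}

\begin{abstract}
The quasi-potential of the viscous Burgers equation with Dirichlet data is the least action needed to create a given profile out of the stationary one. On long intervals the optimal path is known to be non-unique for some profiles, a phenomenon called Lagrangian phase transition. We prove that this transition is sharp. There is a critical length, given by a one-dimensional variational formula, up to which every profile has exactly one optimal path, and beyond which some smooth profile has at least two. We compute its asymptotics for weak and for strong shocks. We also show that optimal paths are in bijection with the minimizers of a static problem, which answers a question of Bertini, De Sole, Gabrielli, Jona-Lasinio and Landim. Finally, the largest number of coexisting optimal paths is finite and grows at least linearly with the length.
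\end{abstract}

\maketitle

\section{Introduction}

Let $0<u_-<u_+<1$ and $f(u):=u(1-u)$. We are concerned with the rare fluctuations of the boundary value problem
\begin{equation}
\label{burgers}
\begin{cases}
u_t+f(u)_x=u_{xx}\,, & x\in(0,\ell)\,,\\
u(t,0)=u_-\,,\quad u(t,\ell)=u_+\,,
\end{cases}
\end{equation}
whose solutions relax to a unique stationary profile $\bar u$. After rescaling to the unit interval, $\ell$ becomes the inverse viscosity, or equivalently the strength of the driving field.

A trajectory that does not solve \eqref{burgers} can be produced by adding an extra current $k$ to $f(u)-u_x$, at the price $\iint k^2/(4f(u))\,dx\,dt$. The \emph{quasi-potential} $V(\rho)$ is the lowest price of a trajectory that leaves $\bar u$ at time $-\infty$ and reaches the profile $\rho$ at time $0$. A trajectory attaining it is an \emph{optimal path}. These objects govern the large deviations of the boundary driven weakly asymmetric exclusion process \cite{bd,blm}: an optimal path is a most likely history by which the stationary particle system displays the profile $\rho$.

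The question addressed here is whether this history is unique. Out of equilibrium two histories may have the same price, and then $V$ has a corner. This is called a \emph{Lagrangian phase transition} \cite{lag}. It is one of the distinctive predictions of macroscopic fluctuation theory \cite{mft}, and it was first established for \eqref{burgers}.

Let us recall what is known. Set $s(p):=p\log p+(1-p)\log(1-p)$, $\phi_\pm:=s'(u_\pm)$ and $\delta:=\phi_+-\phi_-$. The particle system is reversible for $\ell=\delta$, and for $\ell<\delta$ the quasi-potential is convex \cite{bgl}. We assume $\ell>\delta$. Bertini, De Sole, Gabrielli, Jona-Lasinio and Landim \cite{bd} proved that, up to a constant, $V(\rho)$ is then the minimum of
\begin{equation}
\label{G}
\mc G(\rho,\phi):=\int_0^\ell\big[s(\rho)+s(\phi')+(1-\rho)\phi-\log(1+e^\phi)\big]\,dx
\end{equation}
over the functions $\phi$ that increase from $\phi_-$ to $\phi_+$ with slope at most one. As $\ell\to\infty$ this formula reduces to the one of Derrida, Lebowitz and Speer \cite{dls}. By perturbation around the two extreme cases, it is shown in \cite{bd} that the minimizer is unique for every $\rho$ if $\ell$ is close to $\delta$, and that it is not unique for some $\rho$ if $\ell$ is large. Aminov, Bunin and Kafri \cite{abk} found numerically profiles with two and with three competing histories, and obtained any number of them in the limit of infinite field.

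Two problems were left open. The first is the behavior between the two perturbative regimes: it was not known whether a single threshold separates them, nor where it lies. The second is stated in \cite[\S2]{bd}. Each minimizer of $\mc G(\rho,\cdot)$ generates an optimal path, but it was not known whether all optimal paths arise in this way. Thus uniqueness of the optimal path was missing even for $\ell$ close to $\delta$.

We solve both problems. Optimal paths are in bijection with the minimizers of $\mc G(\rho,\cdot)$ (Theorem~\ref{t:paths}). Moreover there is a critical length $\ell_c\in(\delta,\infty)$ such that
\begin{equation*}
\text{every profile has a unique optimal path}\quad\Longleftrightarrow\quad \ell\le\ell_c
\end{equation*}
(Theorem~\ref{t:sharp}). The number $\ell_c$ is the value of the variational problem \eqref{lc} below. We do not have a closed expression for it, but we give explicit bounds and prove that
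\begin{equation*}
\ell_c-\delta\;\sim\;\frac{4}{u_+-u_-}
\end{equation*}
both for weak shocks and for standing shocks of nearly maximal amplitude (Proposition~\ref{t:bounds}). Finally, coexistence of arbitrary order takes place already at finite field. The maximal number of optimal paths for one profile is finite, but at least proportional to $\ell$ (Theorem~\ref{t:many}).

Our starting point is the analysis of \eqref{G} by Bertini and Ponsiglione \cite{bp}. They regard $\mc G$ as an interface energy for $\phi$, stiff in all directions except for the position of the shock, and compute the cost of this position by constrained minimization. They use this reduction to select the stationary solution. We use it at a fixed atypical profile $\rho$, which acts on the shock as an external potential. Several histories coexist when the resulting cost has several global minima. Stiffness in the other directions allows us to convert any linear instability into such a coexistence. To locate the instability we take $\phi$ as the independent variable. The critical points of all profiles then form a convex set, on which length and instability increase together. The result on optimal paths adapts a classical principle of finite dimensional control theory, namely that the value function is regular at the interior points of an optimal trajectory \cite{cs,dd}.

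\section{The variational formulation}

This section fixes the definitions, quotes the results that we need from \cite{bd,bp}, and records two properties of critical points. Integrals in $x$ without limits are over $(0,\ell)$. Let $\mc M:=L^\infty((0,\ell);[0,1])$, with the weak* topology, and
\begin{equation*}
\mc S:=\big\{\rho\in C^\infty([0,\ell])\,:\ 0<\rho<1,\ \rho(0)=u_-,\ \rho(\ell)=u_+\big\}\;.
\end{equation*}
If $u\in C([t_1,t_2];\mc M)$ belongs to $L^2(t_1,t_2;H^1)$ and has boundary values $u_\pm$, its action is
\begin{equation}
\label{I}
I_{[t_1,t_2]}(u):=\inf_k\int_{t_1}^{t_2}\!\!\int\frac{k^2}{4f(u)}\,dx\,dt\;,
\end{equation}
where $0/0:=0$ and $k\in L^2$ is subject to
\begin{equation}
\label{j}
u_t+j_x=0\,,\qquad j:=f(u)-u_x+k\;.
\end{equation}
Otherwise the action is $+\infty$. Up to scaling, this is the dual form of the definition in \cite{bd}. If the action is finite then $u\in H^1(t_1,t_2;H^{-1})\cap C([t_1,t_2];L^2)$. In this case the infimum is attained, since it is a least norm problem for $k/\sqrt{f(u)}$. We set
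\begin{equation}
\label{V}
V(\rho):=\inf\big\{I_{(-\infty,0]}(u)\,:\ u(0)=\rho,\ \lim_{t\to-\infty}u(t)=\bar u\ \text{ in }\mc M\big\}\;,
\end{equation}
and call the minimizers \emph{optimal paths for $\rho$}.

Let $\sigma(y):=e^y/(1+e^y)$ be the inverse of $s'$, so that $\sigma'=f(\sigma)$. Let $\mc C$ be the set of Lipschitz functions $\phi$ with $0\le\phi'\le1$, $\phi(0)=\phi_-$ and $\phi(\ell)=\phi_+$. We write
\begin{equation*}
\mc G(\rho,\phi)=\int s(\rho)\,dx+\mc E(\phi)-\int\rho\,\phi\,dx\;,
\end{equation*}
where $\mc E(\phi):=\int[s(\phi')+\phi-\log(1+e^\phi)]\,dx$. The set of minimizers of $\mc G(\rho,\cdot)$ on $\mc C$ is denoted by $\mc A(\rho)$. We call $(\rho,\phi)\in\mc M\times\mc C$ a \emph{critical pair} if $\phi\in W^{2,\infty}$, $0<\phi'<1$ on $[0,\ell]$, and
\begin{equation}
\label{EL}
\big(s'(\phi')\big)'=\frac{\phi''}{\phi'(1-\phi')}=1-\rho-\sigma(\phi)\;.
\end{equation}
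In a critical pair $\phi$ determines $\rho$. The following statement collects results of \cite[\S2]{bd}; item (iii) is contained in \cite[Prop.~2.1]{bp}.

\begin{theorem}[\cite{bd,bp}]
\label{t:bd}
Let $\ell>\delta$ and $\rho\in\mc M$.
\begin{itemize}
\item[(i)] The set $\mc A(\rho)$ is not empty, and $(\rho,\phi)$ is a critical pair for each $\phi\in\mc A(\rho)$. Moreover $V(\rho)=\min_\phi\mc G(\rho,\phi)-\min\mc G$.
\item[(ii)] Given $\phi\in\mc A(\rho)$, let $F$ solve \eqref{burgers} with initial datum $\sigma(\phi)$. For each $\tau\ge0$ there is $w^\phi(\tau)\in\mc M$ such that $(w^\phi(\tau),s'(F(\tau)))$ is a critical pair, and $t\mapsto w^\phi(-t)$ is an optimal path for $\rho$. Different elements of $\mc A(\rho)$ give different paths.
\item[(iii)] $s'(\bar u)\in\mc A(\bar u)$.
\end{itemize}
\end{theorem}

The second variation of $\mc E$ at $\phi$ is the form
\begin{equation}
\label{Q}
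Q_\phi(\psi):=\int\Big[\frac{(\psi')^2}{\phi'(1-\phi')}-\sigma'(\phi)\,\psi^2\Big]\,dx\,,\qquad\psi\in H^1_0\;.
\end{equation}
If $\phi\in\mc A(\rho)$ then $Q_\phi\ge0$. By Sturm--Liouville theory, a nonnegative $Q_\phi$ can vanish only on the multiples of its ground state, which is $C^1$ and strictly positive in $(0,\ell)$.

\begin{lemma}
\label{t:basic}
Fix $\ell>\delta$.
\begin{itemize}
\item[(i)] Let $(\rho_n,\phi_n)$ be critical pairs with $\rho_n\to\rho$ in $\mc M$. Along a subsequence $\phi_n\to\phi$ in $C^1$, and $(\rho,\phi)$ is a critical pair. If $\phi_n\in\mc A(\rho_n)$ for all $n$, then $\phi\in\mc A(\rho)$.
\item[(ii)] Let $(\rho,\phi)$ be a critical pair and $Y$ a closed subspace of $H^1_0$ such that $Q_\phi>0$ on $Y\setminus\{0\}$. There are $c>0$ and a $C^1$ ball $B$ centered at $\phi$ such that
\begin{equation}
\label{mono}
\int(\rho_1-\rho_2)(\phi_1-\phi_2)\,dx\ge c\,\|\phi_1-\phi_2\|_{H^1}^2
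\end{equation}
for all critical pairs $(\rho_i,\phi_i)$ with $\phi_i\in B$ and $\phi_1-\phi_2\in Y$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{EL} the function $s'(\phi_n')$ is $1$-Lipschitz, and by the mean value theorem it takes the value $s'(\delta/\ell)$. Hence
\begin{equation}
\label{apriori}
\big|s'(\phi_n')-s'(\delta/\ell)\big|\le\ell\;.
\end{equation}
The Ascoli--Arzel\`a theorem gives the convergence in $C^1$. Both the integrated form of \eqref{EL} and the minimality of $\mc E(\phi_n)-\int\rho_n\phi_n\,dx$ pass to the limit. This proves (i).

The first term in \eqref{Q} is equivalent to the squared $H^1_0$ norm and the second is weakly continuous. Strict positivity on $Y$ therefore implies $Q_\phi(\psi)\ge2c\|\psi\|^2_{H^1}$ on $Y$ for some $c>0$. The same bound, with constant $c$, holds for all $Q_{\tilde\phi}$ with $\tilde\phi$ in a small $C^1$ ball. By \eqref{EL}, the left hand side of \eqref{mono} equals $\int_0^1Q_{\phi_2+t(\phi_1-\phi_2)}(\phi_1-\phi_2)\,dt$, and (ii) follows.
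\end{proof}

\section{Optimal paths}

We show here that the construction in Theorem~\ref{t:bd} exhausts the optimal paths. The counting of histories is thereby reduced to a static problem.

\begin{theorem}
\label{t:paths}
Let $\ell>\delta$, $\rho\in\mc M$, and let $u$ be an optimal path for $\rho$.
\begin{itemize}
\item[(i)] For each $t<0$ the set $\mc A(u(t))$ consists of a single function $\phi$, and $Q_\phi>0$ on $H^1_0\setminus\{0\}$.
\item[(ii)] There is $\phi\in\mc A(\rho)$ such that $u(t)=w^\phi(-t)$ for all $t\le0$. Hence the optimal paths for $\rho$ are in bijection with $\mc A(\rho)$.
\end{itemize}
\end{theorem}

The proof relies on a chain rule for $V$ which is valid also at its corners. Let $\hat\phi$ be the affine element of $\mc C$. Then $V=S+R$ up to a constant, where
\begin{equation*}
S(\rho):=\int\big[s(\rho)-\rho\,\hat\phi\big]\,dx\,,\qquad
R(\rho):=\min_{\phi\in\mc C}\Big\{\mc E(\phi)-\int\rho\,(\phi-\hat\phi)\,dx\Big\}\;.
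\end{equation*}

\begin{lemma}
\label{t:chain}
Let $u$ have finite action on $[t_1,t_2]$ and let $k$ attain the infimum in \eqref{I}. Then $t\mapsto V(u(t))$ is absolutely continuous. For a.e.\ $t$ and every $\phi\in\mc A(u(t))$,
\begin{equation}
\label{chain}
\frac{d}{dt}V(u(t))=\int\frac{k^2-(k-2n)^2}{4f(u)}\,dx\,,\qquad n:=u_x-f(u)\,\phi'\;.
\end{equation}
In particular $V(u(t_2))-V(u(t_1))\le I_{[t_1,t_2]}(u)$.
\end{lemma}

\begin{proof}
For $0<\eta<\min f(u_\pm)$, let $s_\eta$ be the $C^2$ function on $[0,1]$ that coincides with $s$ on $\{f\ge\eta\}$ and satisfies $s_\eta''=\min\{1/f,1/\eta\}$. Define $S_\eta$ accordingly. Since $s_\eta'(u)-\hat\phi\in L^2(t_1,t_2;H^1_0)$, we can use it as a test function in \eqref{j}. For $t_1\le t'<t''\le t_2$ this gives
\begin{equation}
\label{Seta}
S_\eta(u(t''))-S_\eta(u(t'))=\int_{t'}^{t''}\!\!\int j\,\big[s_\eta''(u)\,u_x-\hat\phi'\big]\,dx\,dt\;.
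\end{equation}
The left hand side is bounded uniformly in $\eta$, and
\begin{equation*}
s_\eta''(u)\,\big|f(u)+k\big|\,|u_x|\le\tfrac12\,s_\eta''(u)\,u_x^2+f(u)+k^2/f(u)\;.
\end{equation*}
Hence $\iint s_\eta''(u)u_x^2$ is bounded as well. As $u_x=k=j=0$ a.e.\ on $\{f(u)=0\}$, monotone convergence shows that $u_x^2/f(u)$ is integrable. By dominated convergence, \eqref{Seta} then holds with $S$ and $1/f$ in place of $S_\eta$ and $s_\eta''$.

The functions $\phi-\hat\phi$, $\phi\in\mc C$, are bounded in $H^1_0$. Thus $R$ is Lipschitz for the $H^{-1}$ norm and $R\circ u$ is absolutely continuous. Let $t$ be a time at which $R\circ u$ is differentiable and $u$ has derivative $-j_x$ in $H^{-1}$. For $\phi\in\mc A(u(t))$ we have
\begin{equation*}
R(u(t'))\le R(u(t))-\int\big(u(t')-u(t)\big)(\phi-\hat\phi)\,dx\;,
\end{equation*}
with equality at $t'=t$. The derivative of $R\circ u$ at $t$ is therefore $-\int j\,(\phi'-\hat\phi')\,dx$. Adding the two contributions and using $j=k-n+f(u)(1-\phi')$, we obtain
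\begin{equation*}
\frac d{dt}V(u(t))=\int\frac{j\,n}{f(u)}\,dx=\int\frac{kn-n^2}{f(u)}\,dx+\int(1-\phi')\,n\,dx\;.
\end{equation*}
It remains to check that the last integral vanishes; this is the Hamilton--Jacobi identity of \cite{bd}. Let $F:=\sigma(\phi)$, so that $F_x=f(F)\phi'$ and $u(t)-F\in H^1_0$ for a.e.\ $t$. Then $n=(u-F)_x-\phi'(u-F)(1-u-F)$. An integration by parts and \eqref{EL} give
\begin{equation*}
\int(1-\phi')\,n\,dx=\int(u-F)\big[\phi''-\phi'(1-\phi')(1-u-F)\big]\,dx=0\;.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:paths}]
By \eqref{V} we have $V(u(t))\le I_{(-\infty,t]}(u)$. Hence, by optimality and Lemma~\ref{t:chain},
\begin{equation}
\label{dpp}
V(\rho)-V(u(t))=I_{[t,0]}(u)\,,\qquad t\le0\;.
\end{equation}
Comparing with \eqref{chain} we deduce $k=2n$. The reversed path $v(\tau):=u(-\tau)$ thus solves
\begin{equation}
\label{adj}
v_\tau=v_{xx}+\big[f(v)(1-2\phi_x)\big]_x\;,
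\end{equation}
where, for a.e.\ $\tau$, $\phi(\tau)$ is any element of $\mc A(v(\tau))$. The product $f(v)\phi_x$ is measurable, because $k=2n$.

Both $v$ and $1-v$ are nonnegative weak solutions to an equation of the form $h_\tau=(h_x+bh)_x$ with $|b|\le1$, and their boundary values are positive constants. By the standard regularity theory \cite[Ch.~III]{lsu} and the parabolic Harnack inequality \cite{as}, $v$ is continuous on $(0,\infty)\times[0,\ell]$, where it satisfies $0<v<1$.

\smallskip
\noindent\emph{Proof of \emph{(i)}.}
Fix $t_0<0$ and set $\rho_0:=u(t_0)$. Let $\zeta$ be the affine function with $\zeta(t_0)=1$ and $\zeta(t_0/2)=0$. For $g\in H^1_0$ of small norm, the path $\tilde u:=u+\zeta g$ on $[t_0,t_0/2]$ stays uniformly away from $0$ and $1$, and joins $\rho_0+g$ to $u(t_0/2)$. It satisfies \eqref{j} with
\begin{equation*}
\tilde k:=k-\zeta'\int_0^xg\,dx'+\zeta g'-f(\tilde u)+f(u)\;.
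\end{equation*}
Since $k\in L^2$ and $\|g\|_\infty\le C\|g\|_{H^1}$, the integral $\iint\tilde k^2/(4f(\tilde u))$ equals $I_{[t_0,t_0/2]}(u)$, plus a linear functional of $g$, plus $O(\|g\|_{H^1}^2)$. By Lemma~\ref{t:chain} it is at least $V(u(t_0/2))-V(\rho_0+g)$. Also $S(\rho_0+g)-S(\rho_0)$ is linear in $g$ up to $O(\|g\|^2_{H^1})$. In view of \eqref{dpp}, there is then a linear functional $T$ such that, for small $g\in H^1_0$,
\begin{equation}
\label{semiconvex}
R(\rho_0+g)\ge R(\rho_0)+T(g)-C\,\|g\|_{H^1}^2\;.
\end{equation}
On the other hand, each $\phi\in\mc A(\rho_0)$ gives $R(\rho_0+g)\le R(\rho_0)-\int g\,(\phi-\hat\phi)\,dx$. Hence $T(g)=-\int g\,(\phi-\hat\phi)\,dx$, which determines $\phi$ uniquely.

Let $\psi$ be the ground state of $Q_\phi$ and fix $\eta>0$. Take $g=\epsilon\eta\psi$ and use $\phi+\epsilon\psi$ as a competitor in the definition of $R(\rho_0+g)$. We get
\begin{equation*}
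R(\rho_0+g)\le R(\rho_0)+T(g)+\tfrac12\,\epsilon^2Q_\phi(\psi)-\epsilon^2\eta\,\|\psi\|_{L^2}^2+o(\epsilon^2)\;.
\end{equation*}
Together with \eqref{semiconvex} this yields $\frac12Q_\phi(\psi)\ge\eta\|\psi\|^2_{L^2}-C\eta^2\|\psi\|^2_{H^1}$. The right hand side is positive for small $\eta$.

\smallskip
\noindent\emph{Proof of \emph{(ii)}.}
Fix $\tau_0>0$ and let $\mc A(v(\tau_0))=\{\phi_0\}$. We claim that
\begin{equation}
\label{tail}
v(\tau_0+\tau)=w^{\phi_0}(\tau)\,,\qquad\tau\ge0\;.
\end{equation}
Both sides are reversed optimal paths, so they solve \eqref{adj} and are continuous in $L^2$. They agree at $\tau=0$. It is thus enough to show that, if they agree at some $\bar\tau\ge0$, they agree on a right neighborhood of $\bar\tau$.

By item (i), the common value at $\bar\tau$ has a unique minimizer, with strictly positive second variation. By Lemma~\ref{t:basic}, applied with $Y=H^1_0$, all the minimizers $\phi_i\in\mc A(\rho_i)$ of two profiles $\rho_1,\rho_2$ close in $L^2$ to this value satisfy
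\begin{equation*}
\|\phi_1-\phi_2\|_{H^1}\le C\,\|\rho_1-\rho_2\|_{L^2}\;.
\end{equation*}
Let $h$ be the difference of the two sides of \eqref{tail}. From \eqref{adj} we get, for a.e.\ $\tau$ near $\bar\tau$,
\begin{equation*}
\tfrac12\frac d{d\tau}\|h\|_{L^2}^2+\|h_x\|_{L^2}^2\le C\,\|h\|_{L^2}\|h_x\|_{L^2}\;.
\end{equation*}
The Gronwall inequality proves the claim.

Now let $\tau_n\downarrow0$ and $\mc A(v(\tau_n))=\{\phi_n\}$. By Lemma~\ref{t:basic} we may assume $\phi_n\to\phi\in\mc A(\rho)$ in $C^1$. Let $F_n$ and $F$ solve \eqref{burgers} with initial data $\sigma(\phi_n)$ and $\sigma(\phi)$. For each $\tau$ we have $F_n(\tau)\to F(\tau)$ uniformly. By \eqref{tail} the pairs $(v(\tau_n+\tau),s'(F_n(\tau)))$ are critical, hence so is their limit $(v(\tau),s'(F(\tau)))$. This means $v(\tau)=w^\phi(\tau)$. Injectivity is part of Theorem~\ref{t:bd}.
\end{proof}

\section{The critical length}

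We now parametrize the critical pairs of all profiles and all lengths at once. Given a critical pair, take $y=\phi(x)$ as the independent variable and define $p$ on $[\phi_-,\phi_+]$ by $\phi'=1-e^{p(\phi)}$. Then $(s'(\phi'))'=-p'(\phi)$, so that \eqref{EL} reads
\begin{equation}
\label{hodo}
\rho=(1-\sigma+p')\circ\phi\;.
\end{equation}
The constraint $0\le\rho\le1$ says that $p$ belongs to the convex set
\begin{equation*}
\mc P:=\big\{p\in W^{1,\infty}(\phi_-,\phi_+)\,:\ \max p<0,\ \ \sigma-1\le p'\le\sigma\big\}\;.
\end{equation*}
Conversely, each $p\in\mc P$ defines a critical pair on the interval of length
\begin{equation*}
\Lambda(p):=\int_{\phi_-}^{\phi_+}\frac{dy}{1-e^p}\;.
\end{equation*}
For $\psi\in H^1_0(\phi_-,\phi_+)$ we have $Q_\phi(\psi\circ\phi)=q_p(\psi)$, where
\begin{equation*}
q_p(\psi):=\int_{\phi_-}^{\phi_+}\Big[e^{-p}(\psi')^2-\frac{\sigma'\,\psi^2}{1-e^p}\Big]\,dy\;.
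\end{equation*}
Adding a constant to $p$ does not affect the constraints on $p'$. As the constant increases, $q_p(\psi)$ strictly decreases for each $\psi\ne0$, while $\Lambda(p)$ increases continuously from $\delta$ to $+\infty$. The divergence as $\max p\uparrow0$ follows from $|p'|\le1$. We define
\begin{equation}
\label{lc}
\ell_c:=\inf\big\{\Lambda(p)\,:\ p\in\mc P,\ \ q_p(\psi)\le0\text{ for some }\psi\in H^1_0\setminus\{0\}\big\}\;.
\end{equation}

\begin{theorem}
\label{t:sharp}
Let $0<u_-<u_+<1$. Then $\delta<\ell_c<\infty$ and the following statements hold.
\begin{itemize}
\item[(i)] If $\delta<\ell\le\ell_c$, each $\rho\in\mc M$ belongs to exactly one critical pair and has exactly one optimal path.
\item[(ii)] If $\ell>\ell_c$, some $\rho\in\mc S$ has at least two optimal paths.
\end{itemize}
\end{theorem}

\begin{remark}
{\rm By Lemma~\ref{t:basic}, the one-sided derivative of $V$ at $\rho\in\mc S$ in a bounded direction $g$ is $\min_{\phi\in\mc A(\rho)}\int(s'(\rho)-\phi)\,g\,dx$. Hence $V$ is G\^ateaux differentiable at all points of $\mc S$ if and only if $\ell\le\ell_c$. In the notation of \cite{bd}, the critical viscosity is $1/\ell_c$.}
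\end{remark}

We first estimate $\ell_c$, and then introduce the shooting map on which item (i) rests.

\begin{proposition}
\label{t:bounds}
Set $m_c:=\ell_c-\delta$, $\Delta:=u_+-u_-$ and $\kappa:=\max_{[u_-,u_+]}f$.
\begin{itemize}
\item[(i)] We have
\begin{equation*}
\delta\,m_c\,(\Delta+\kappa\,m_c)\ge4\,(\delta+m_c)\,,\qquad
m_c\le\frac{\pi^2}{\delta\,\min\{f(u_-),f(u_+)\}}\;.
\end{equation*}
\item[(ii)] If $u_-$ and $u_+$ tend to a common limit in $(0,1)$, then $\Delta\,m_c\to4$. The same holds if $u_-+u_+=1$ and $u_+\to1$.
\end{itemize}
\end{proposition}

\begin{proof}
All integrals in this proof are over $(\phi_-,\phi_+)$. Given $p\in\mc P$, set $\nu:=1/(1-e^p)$ and $m:=\Lambda(p)-\delta=\int(\nu-1)\,dy$. Note that $\int\sigma'\,dy=\Delta$.

\smallskip
\noindent\emph{Proof of \emph{(i)}.}
We argue as in Lyapunov's inequality. If $q_p(\psi)\le0$, then
\begin{equation*}
4\|\psi\|_\infty^2\le\Big(\int|\psi'|\,dy\Big)^2\le\int e^p\,dy\int e^{-p}(\psi')^2\,dy\le\|\psi\|_\infty^2\int e^p\,dy\int\sigma'\nu\,dy\;.
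\end{equation*}
Since $e^p=1-1/\nu$, Jensen's inequality gives $\int e^p\,dy\le\delta m/(\delta+m)$. For $\psi\neq0$ we deduce
\begin{equation}
\label{lyap}
4\le\frac{\delta\,m}{\delta+m}\Big(\Delta+\int\sigma'\,(\nu-1)\,dy\Big)\;.
\end{equation}
The first bound follows from $\sigma'\le\kappa$. If $p$ is constant, then $e^{-p}=(\delta+m)/m$ and $\nu=(\delta+m)/\delta$. This choice shows that, for every $\psi\in H^1_0\setminus\{0\}$,
\begin{equation}
\label{const}
m_c\le\delta\int(\psi')^2\,dy\Big/\int\sigma'\psi^2\,dy\;.
\end{equation}
Taking $\psi(y)=\sin(\pi(y-\phi_-)/\delta)$ we get the second bound.

\smallskip
\noindent\emph{Proof of \emph{(ii)}.}
Let $y_0:=(\phi_-+\phi_+)/2$ and $\psi(y):=1-2|y-y_0|/\delta$, so that $\int(\psi')^2\,dy=4/\delta$.

In the first regime $\delta\to0$ and $\sigma'=(1+o(1))\Delta/\delta$ uniformly. By item (i), $\delta(\Delta+\kappa m_c)\ge4$, whence $\liminf\Delta m_c\ge4$. For the converse, fix $\gamma>0$. Let $p(y):=-\eta-b\,|y-y_0|$, where $b:=\min\{u_-,1-u_+\}$ and $\eta>0$ is determined by $\Lambda(p)=(4+\gamma)/\Delta$. Then $p\in\mc P$. Moreover $\eta\to0$, because $\Lambda(p)\le\delta/(1-e^{-\eta})$. For fixed $\epsilon\in(0,1/2)$, the set $\{|y-y_0|\ge\epsilon\delta\}$ contributes at most $C/\epsilon$ to $\Lambda(p)$. Therefore
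\begin{equation*}
\delta\,q_p(\psi)\le4-(1-2\epsilon)^2(4+\gamma)+o(1)\;,
\end{equation*}
which is eventually negative if $\epsilon$ is small. Hence $\limsup\Delta m_c\le4+\gamma$.

In the second regime $y_0=0$, $\delta\to\infty$ and $\Delta\to1$. From \eqref{const} we get $\limsup m_c\le4$. Consider then competitors $p$ in \eqref{lc} with $m\le5$. As $\int_{-\infty}^0\sigma\,dy=\int_0^\infty(1-\sigma)\,dy=\log2$, the constraints on $p'$ imply $p\ge p(0)-\log2$. Thus $5\ge\int e^p\,dy\ge\delta e^{p(0)}/2$. Since $|p'|\le1$, it follows that $\nu\to1$ uniformly on compact sets. As $\int(\nu-1)\,dy\le5$ and $\sigma'$ vanishes at infinity, we get $\int\sigma'(\nu-1)\,dy\to0$. Now \eqref{lyap} gives $\liminf m\ge4$.
\end{proof}

For $\rho\in\mc M$ and $\xi\in\R$, let $(\phi,\theta)$ be the solution on $[0,\ell]$ to
\begin{equation}
\label{shoot}
\phi'=\sigma(\theta)\,,\quad\theta'=1-\rho-\sigma(\phi)\,,\qquad\phi(0)=\phi_-\,,\quad\theta(0)=\xi\;,
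\end{equation}
and set $\Phi_\rho(\xi):=\phi(\ell)$. The critical pairs with profile $\rho$ correspond to the roots of $\Phi_\rho=\phi_+$.

\begin{lemma}
\label{t:shoot}
The functions $\Phi_\rho$, $\rho\in\mc M$, extend to uniformly bounded holomorphic functions on a common strip around $\R$. As $\xi\to-\infty$, $\Phi_\rho(\xi)\to\phi_-$ uniformly in $\rho$. For each $\xi\in\R$ the map $\rho\mapsto\Phi_\rho(\xi)$ is continuous on $\mc M$.
\end{lemma}

\begin{proof}
On the strip $\{|\mathrm{Im}\,y|\le1\}$ the function $\sigma$ is holomorphic, bounded and Lipschitz. By the Gronwall inequality, the solution to \eqref{shoot} with complex $\xi$ stays within $Ce^{C\ell}|\mathrm{Im}\,\xi|$ of the one with datum $\mathrm{Re}\,\xi$. This gives the first statement. The second follows from $|\theta-\xi|\le\ell$. For the third, observe that the integrated form of \eqref{shoot} involves $\rho$ only through its primitive, which converges uniformly when $\rho$ converges in $\mc M$.
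\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
The inequalities $\delta<\ell_c<\infty$ follow from Proposition~\ref{t:bounds}. By Theorems~\ref{t:bd} and~\ref{t:paths}, the number of optimal paths for $\rho$ is the cardinality of $\mc A(\rho)$, which is at least one and at most the number of critical pairs with profile $\rho$.

\smallskip
\noindent\emph{Proof of \emph{(i)}.}
Let $\ell\le\ell_c$. We first show that, for every $\rho\in\mc M$,
\begin{equation}
\label{up1}
\Phi_\rho(\xi)>\phi_+\quad\Longrightarrow\quad\Phi_\rho(\xi')>\phi_+\ \text{ for all }\xi'>\xi\;.
\end{equation}
For $\xi$ in the open set $O:=\{\Phi_\rho>\phi_+\}$, let $L(\xi)<\ell$ be the point where the strictly increasing function $\phi$ equals $\phi_+$. On $[0,L(\xi)]$ we have a critical pair of length less than $\ell_c$, so its second variation is strictly positive. The derivative $\psi:=\partial_\xi\phi$ satisfies
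\begin{equation*}
\Big(\frac{\psi'}{\phi'(1-\phi')}\Big)'+\sigma'(\phi)\,\psi=0\,,\qquad\psi(0)=0\,,\quad\psi'(0)>0\;.
\end{equation*}
If $\psi$ vanished at some $x_1\in(0,L(\xi)]$, the second variation would vanish on $\psi\mathbf 1_{[0,x_1]}$. Hence $\psi(L(\xi))>0$, and $L'(\xi)=-\psi(L(\xi))/\phi'(L(\xi))<0$. Thus $L$ decreases on each component of $O$. A finite right endpoint of a component would therefore belong to $O$, which is impossible. This proves \eqref{up1}.

We next show that
\begin{equation}
\label{up2}
\Phi_\rho(\xi)=\phi_+\quad\Longrightarrow\quad\Phi_\rho(\xi')\ge\phi_+\ \text{ for all }\xi'>\xi\;.
\end{equation}
Let $p\in\mc P$ correspond to the root $\xi$. For $\eta>0$, the function $p-\eta$ defines a critical pair $(\rho^\eta,\phi^\eta)$ on a shorter interval. Extend $\rho^\eta$ by zero to $(0,\ell)$ and set $\xi^\eta:=s'((\phi^\eta)'(0))$. Then $\Phi_{\rho^\eta}(\xi^\eta)>\phi_+$. As $\eta\downarrow0$ we have $\xi^\eta\to\xi$. Moreover $\rho^\eta\to\rho$ in $\mc M$, as is seen by changing variables in \eqref{hodo}. For small $\eta$, \eqref{up1} gives $\Phi_{\rho^\eta}(\xi')>\phi_+$, and \eqref{up2} follows from Lemma~\ref{t:shoot}.

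Suppose now that $\xi_1<\xi_2$ are two roots. By \eqref{up2}, $\Phi_\rho\ge\phi_+$ on $[\xi_1,\xi_2]$. Since $\Phi_\rho$ is analytic and not identically $\phi_+$, the inequality is strict at some interior point. Then \eqref{up1} gives $\Phi_\rho(\xi_2)>\phi_+$, a contradiction.

\smallskip
\noindent\emph{Proof of \emph{(ii)}.}
Let $\ell>\ell_c$. We begin by joining the stationary solution to an unstable critical pair. For measurable $a:[\phi_-,\phi_+]\to[0,1]$, let $p^a$ be the unique element of $\mc P$ with derivative $a-1+\sigma$ and $\Lambda(p^a)=\ell$. By the monotonicity of $\Lambda$, the map $a\mapsto p^a$ is continuous from $L^1$ to the uniform topology.

Take a competitor in \eqref{lc} with length less than $\ell$ and add a constant to make its length $\ell$. We obtain $a$ and $\psi$ with $q_{p^a}(\psi)<0$. By approximation we may assume that $a$ is smooth, $0<a<1$, and $a(\phi_\pm)=u_\pm$. For $t\in[0,1]$, let $(\rho_t,\phi_t)$ be the critical pair associated with $(1-t)\sigma+ta$. By \eqref{hodo} we have $\rho_t\in\mc S$, and $t\mapsto(\rho_t,\phi_t)$ is continuous in $C^0\times C^1$. Moreover $(\rho_0,\phi_0)=(\bar u,s'(\bar u))$, while $Q_{\phi_1}$ takes negative values.

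Assume by contradiction that $\mc A(\rho)$ is a singleton for all $\rho\in\mc S$. The set
\begin{equation*}
\mc T:=\{t\in[0,1]\,:\ \phi_t\in\mc A(\rho_t)\}
\end{equation*}
is closed by Lemma~\ref{t:basic}. It contains $0$ by Theorem~\ref{t:bd}, and it does not contain $1$. We reach a contradiction by showing that $\mc T$ is open in $[0,1]$.

Let $g(x):=x(\ell-x)$. We use $\int g\,\phi\,dx$ as a measure of the position of the shock. Fix $t\in\mc T$. Since $Q_{\phi_t}\ge0$ and its ground state is positive, $Q_{\phi_t}$ is strictly positive on the nonzero elements of
\begin{equation*}
Y:=\Big\{\psi\in H^1_0\,:\ \int g\,\psi\,dx=0\Big\}\;.
\end{equation*}
Let $B$ be the corresponding ball in Lemma~\ref{t:basic}. For $(t',\lambda)$ near $(t,0)$ the profile $\rho_{t'}+\lambda g$ belongs to $\mc S$. Its unique minimizer $\phi_{t',\lambda}$ depends continuously on $(t',\lambda)$ in $C^1$, again by Lemma~\ref{t:basic}. Choose $\lambda_0>0$ such that $\phi_{t',\lambda}$ and $\phi_{t'}$ lie in $B$ whenever $|t'-t|\le\lambda_0$ and $|\lambda|\le\lambda_0$, and set
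\begin{equation*}
r(t',\lambda):=\int g\,\phi_{t',\lambda}\,dx\;.
\end{equation*}
For $\lambda\ne0$ the functions $\phi_{t,\lambda}$ and $\phi_{t,0}=\phi_t$ are different, as they are critical for different profiles. Adding the two strict inequalities that express their minimality, we get $\lambda\,[r(t,\lambda)-r(t,0)]>0$. By continuity, for $t'$ close to $t$,
\begin{equation*}
r(t',-\lambda_0)<\int g\,\phi_{t'}\,dx<r(t',\lambda_0)\;.
\end{equation*}
There is thus $\lambda\in(-\lambda_0,\lambda_0)$ for which $\phi_{t',\lambda}-\phi_{t'}\in Y$. Apply \eqref{mono} to the critical pairs $(\rho_{t'}+\lambda g,\phi_{t',\lambda})$ and $(\rho_{t'},\phi_{t'})$. Its left hand side vanishes, so $\phi_{t',\lambda}=\phi_{t'}$. This forces $\lambda=0$, and therefore $t'\in\mc T$.
\end{proof}

\section{Coexistence of optimal paths}

We finally examine how many histories can compete for the same profile.

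\begin{theorem}
\label{t:many}
Let $0<u_-<u_+<1$.
\begin{itemize}
\item[(i)] For each $\ell>\delta$, the number of optimal paths for $\rho$ is bounded uniformly in $\rho\in\mc M$.
\item[(ii)] There is $d>0$, depending only on $u_\pm$, such that for each $\ell>\delta$ some $\rho\in\mc S$ has at least $\ell/d-2$ optimal paths.
\end{itemize}
\end{theorem}

The idea is to start from a profile for which shifting the shock costs almost nothing, and then to create wells of equal depth. Define $u_*\in(0,1)$ by $1-u_*:=\delta^{-1}\int_{\phi_-}^{\phi_+}\sigma\,dy$. For $\ell>2$, fix $\rho_*\in\mc S$ equal to $u_*$ on $[1,\ell-1]$. As in \cite{bp}, the position $z(\phi)$ of the shock is the point where $\phi$ crosses the level $y_0=(\phi_-+\phi_+)/2$. The next lemma is a version, with an external potential, of the coercivity estimates in \cite[\S3]{bp}.

\begin{lemma}
\label{t:wells}
There are $\mu,C_0>0$, depending only on $u_\pm$, with the following property. Let $\Gamma$ be smooth and compactly supported in $(0,\ell)$, with $|\Gamma'|\le\mu$ and $\rho:=\rho_*+\Gamma'\in\mc M$. Then, for all $\phi\in\mc A(\rho)$ and $z'\in[\delta/2,\ell-\delta/2]$,
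\begin{equation*}
\Gamma(z(\phi))\le\Gamma(z')+C_0\;.
\end{equation*}
\end{lemma}

\begin{proof}
By the choice of $u_*$, the strictly concave function
\begin{equation*}
N(y):=(1-u_*)(y-\phi_-)-\log\frac{1+e^y}{1+e^{\phi_-}}
\end{equation*}
vanishes at $\phi_\pm$. With $\mu:=N(y_0)/\delta$ we thus have $N(y)\ge2\mu\min\{y-\phi_-,\phi_+-y\}$ on $[\phi_-,\phi_+]$. Up to a term independent of $\phi$, the functional $\mc G(\rho,\phi)$ equals
\begin{equation*}
\mc J(\phi):=\int\big[s(\phi')+N(\phi)+\Gamma\,\phi'\big]\,dx-\int(\rho_*-u_*)\,\phi\,dx\;.
\end{equation*}
The last integral is bounded in absolute value by $C_1:=2\max|\phi_\pm|$.

Let $\phi\in\mc A(\rho)$, $z:=z(\phi)$, and
\begin{equation*}
D:=\int|x-z|\,\phi'\,dx=\int\min\{\phi-\phi_-,\phi_+-\phi\}\,dx\;.
\end{equation*}
Then $\int N(\phi)\,dx\ge2\mu D$ and $\int\Gamma\phi'\,dx\ge\delta\,\Gamma(z)-\mu D$. By convex duality, $s(a)\ge-ab-\log(1+e^{-b})\ge-ab-e^{-b}$ for $a\in[0,1]$ and $b\in\R$. Choosing $b=\mu|x-z|$ we get $\int s(\phi')\,dx\ge-\mu D-2/\mu$. Therefore
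\begin{equation*}
\mc J(\phi)\ge\delta\,\Gamma(z)-2/\mu-C_1\;.
\end{equation*}
On the other hand, the element of $\mc C$ with slope one on $[z'-\delta/2,z'+\delta/2]$ gives
\begin{equation*}
\min\mc J\le\delta\,\Gamma(z')+\int_{\phi_-}^{\phi_+}N\,dy+\mu\,\delta^2/4+C_1\;.
\end{equation*}
The lemma follows by comparing the two bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:many}]
By Theorem~\ref{t:paths} we have to count the elements of $\mc A(\rho)$.

\smallskip
\noindent\emph{Proof of \emph{(i)}.}
By \eqref{apriori}, the real roots of $\Phi_\rho=\phi_+$ lie in a compact interval independent of $\rho$. Suppose that their number diverges along a sequence $\rho_n$. By Lemma~\ref{t:shoot} and Montel's theorem, a subsequence of $\Phi_{\rho_n}$ converges locally uniformly on the strip, and the limit is not identically $\phi_+$. This contradicts Hurwitz's theorem.

\smallskip
\noindent\emph{Proof of \emph{(ii)}.}
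Choose $d\ge3(1+\delta)$ so large that there is a smooth $b\ge0$, supported in $[-d/3,d/3]$, with
\begin{equation*}
b(0)>C_0\,,\qquad|b'|\le\min\{\mu,\,u_*/2,\,(1-u_*)/2\}\;.
\end{equation*}
Let $n:=\lfloor\ell/d\rfloor-1$. We may assume $n\ge2$. The intervals $J_i:=[id-d/3,id+d/3]$, $i=1,\dots,n$, are disjoint and contained in $[1,\ell-1]$. For $\lambda$ in the simplex $\Sigma:=\{\lambda\in[0,1]^n:\sum_i\lambda_i=1\}$, set
\begin{equation*}
\Gamma_\lambda(x):=-\sum_{i=1}^n\frac{\lambda_i}{\max_j\lambda_j}\,b(x-id)\,,\qquad\rho_\lambda:=\rho_*+\Gamma_\lambda'\in\mc S\;.
\end{equation*}
Let $K_i$ be the set of $\lambda\in\Sigma$ such that $z(\phi)\in J_i$ for some $\phi\in\mc A(\rho_\lambda)$. By Lemma~\ref{t:basic} each $K_i$ is closed.

Given $\lambda\in\Sigma$ and $\phi\in\mc A(\rho_\lambda)$, apply Lemma~\ref{t:wells} with $z'$ the center of a deepest well. We get $\Gamma_\lambda(z(\phi))\le C_0-b(0)<0$. Hence $\lambda\in K_i$ for some $i$ with $\lambda_i>0$. This is the hypothesis of the Knaster--Kuratowski--Mazurkiewicz lemma \cite{kkm}, which provides $\lambda\in K_1\cap\dots\cap K_n$. Since the intervals $J_i$ are disjoint, $\mc A(\rho_\lambda)$ has at least $n\ge\ell/d-2$ elements.
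\end{proof}

\end{document}
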